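# A Mal'cev theorem for compact closed categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the symmetric monoidal closed categories, and the ∗-autonomous categories with or without Mix, that embed into compact closed categories. The criterion is an infinite list of implications, and we prove that no finite set of first-order axioms can replace it. The same impossibility holds for embedding symmetric monoidal categories into traced ones, even among models of full linear logic. In particular, Slavnov's zig-zag criterion is insufficient. For additive categories we show that the zig-zag condition does suffice, and that monoidal embeddability is a single cancellation law.

## 1. Introduction

### Conventions

Categories are small. Associativity, unit and evident symmetry isomorphisms are suppressed. "SMC" means symmetric monoidal category, and "closed" means symmetric monoidal closed.

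An SMC is **embeddable** if it has a faithful strong symmetric monoidal functor F into a compact closed category. By [JSV], it is equivalent to ask for a traced target. A closed category is **compactifiable** if F can be chosen closed, meaning that the canonical maps F[A,B] → [FA,FB] are invertible.

For a ∗-autonomous category, such a closed F is a **∗-embedding** if F⊥ ≅ I. A Mix-category is a ∗-autonomous category with a map mix: ⊥ → I satisfying mix⊗1 = 1⊗mix. Here F is a **Mix-embedding** if F(mix) is invertible. An **isomix category** has ⊥ = I and mix = 1, so for it the last three embedding notions coincide.

### Previous results

Malherbe, Scott and Selinger [MSS] proved that an SMC is embeddable exactly when it admits a partial trace; see also Bagnol [B]. Slavnov [S2] gave the analogue for Mix-categories, using mixed traces. These criteria ask for the existence of additional structure.

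Slavnov also claimed two intrinsic criteria for Mix-categories:

- all Mix maps are monic [S1, Theorem 6];
- the *contractible zig-zag condition* holds [S2, §5].

He left open the ∗-autonomous case without Mix and the closed case [S2, §6].

For SMCs, the preprint [D] claimed that there is no obstruction. However, Stein and Széles [SS] showed that Borel Markov kernels are not embeddable, and an earlier counterexample is attributed to Plotkin. An argument of Selinger shows that Hilbert spaces do not themselves form a traced category [AH, Theorem 18].

### New results

In a closed category put

N_U = U⊗[U,I],  E_U = [U,U],

with canonical maps m_U: N_U → E_U and j_U: I → E_U.

A **loop** from A to B consists of *hidden objects* U₁,…,Uₙ and a morphism

f: A⊗N_{U₁}⊗…⊗N_{Uₙ} → B,

taken up to permutation of the hidden objects. Morphisms are the loops with n = 0. Each g: A⊗N_{U₁}⊗…⊗N_{Uₙ}⊗E_V → B gives a **reduction**

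(U₁,…,Uₙ,V; g∘(1⊗m_V)) → (U₁,…,Uₙ; g∘(1⊗j_V)).

Write ↠ for zero or more reductions. A **chain** is a finite sequence of reductions and inverse reductions. We use two families of conditions, in which f and f′ range over morphisms.

- **(Z_p)** If f = v₀ ↞ w₁ ↠ v₁ ↞ … ↞ w_p ↠ v_p = f′, then f = f′.
- **(H_k)** If f and f′ are joined by a chain of loops with at most k hidden objects each, then f = f′.

For isomix categories, (Z₁) is Slavnov's contractible zig-zag condition, after currying A.

**Theorem A (criterion).**

1. A closed category is compactifiable if and only if it satisfies (Z_p) for all p.
2. A ∗-autonomous category has a ∗-embedding if and only if it is compactifiable and the symmetry σ_{⊥,⊥} is the identity.
3. A Mix-category has a Mix-embedding if and only if it is compactifiable and f⊗mix = g⊗mix implies f = g.

**Theorem B (strict hierarchy).** For every p ≥ 1 there is an isomix category K_p, with finite hom-sets and monic Mix maps, that satisfies (Z_p), fails (Z_{p+1}), and is not even embeddable as an SMC. There is also a non-embeddable isomix model K_p⁺ of full classical linear logic that satisfies (Z_p).

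An *additive* SMC is an additive category with a biadditive tensor. Embeddings are not required to be additive.

**Theorem C (additive categories).**

1. An additive closed category is compactifiable if and only if it satisfies (Z₁).
2. An additive SMC is embeddable if and only if it satisfies the cancellation law (C) of §3.2.
3. For every k and every field 𝔽, some additive 𝔽-linear isomix category with finite-dimensional hom-spaces satisfies (H_k) and is not compactifiable.

**Theorem D (main theorem).** Whether embeddability into a compact closed category is finitely axiomatizable in first-order logic is given by this table.

| Structure preserved | All categories | Additive categories |
|---|---|---|
| symmetric monoidal | no | yes, by one implication |
| closed, ∗-autonomous, or Mix | no | no |

The negative answers under "All categories" persist when the source category is required to be a model of full classical linear logic.

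Theorem A answers both open questions of [S2]. Theorem B refutes both of Slavnov's intrinsic criteria, and Theorem D shows that no finite replacement exists. The model for Theorem D is Mal'cev's theorem [M]: embedding a semigroup in a group requires infinitely many axioms, although cancellation suffices in the commutative case.

## 2. Proof of Theorem A

The construction adapts the loop categories of [B, S2]. We use a standard fact [LMS, III.1]: an object U of a closed category has a dual exactly when j_U factors through m_U, and m_U is then invertible.

**(1)** Let F be a closed embedding into a compact closed category, and put c_U = F(m_U)⁻¹∘F(j_U). The value

Ff∘(1⊗c_{U₁}⊗…⊗c_{Uₙ})

of a loop is invariant under reduction. Faithfulness gives every (Z_p).

Conversely, the loops in a closed category K form an SMC. Composition and tensor concatenate the hidden objects, and act on the morphisms by h∘(f⊗1) and f⊗h. Both operations preserve reductions in each argument. Hence loops modulo chains form an SMC C.

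Currying is a bijection between loops A⊗X → B and loops A → [X,B]. It preserves and reflects reductions, since the witness g can also be curried. So C is closed, with the internal homs and evaluations of K, and K → C is a closed functor.

The loop c_U = (U; 1_{N_U}) from I to N_U satisfies m_U∘c_U = (U; m_U) → j_U. Thus every object of C has a dual. Every chain has the form in (Z_p) for some p, so these conditions say exactly that K → C is faithful.

**(2) and (3).** The extra conditions are necessary by faithfulness. For sufficiency, let D be the image of ⊥ in C. It is invertible, because D⊗[D,I] ≅ [D,D] ≅ I. In each case we construct an identity-on-objects strong symmetric monoidal functor C → C′. Such a functor preserves duals, so C′ is compact closed and the functor is closed.

For (2), the equation σ_{D,D} = 1 makes n ↦ D^{⊗n} a strong symmetric monoidal functor from the discrete group ℤ. Put

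C′(A,B) = ⊔_{n∈ℤ} C(A⊗D^{⊗n}, B),

with operations as for loops. Then C → C′ is faithful, and D ≅ I in C′.

For (3), let μ: D → I be the image of mix. Since D is invertible, σ_{D,D} is multiplication by a scalar ε. We have (μ⊗1)σ_{D,D} = 1⊗μ = μ⊗1, so εμ = μ. Put

C′(A,B) = colim_{n≥0} C(A⊗D^{⊗n}, B),

with transition maps f ↦ f⊗μ. Permutations of the copies of D act trivially in the colimit, so the same operations make C′ an SMC. The class of 1_D ∈ C(I⊗D,D) is inverse to μ. Morphisms f, g of K become equal in C′ only if f⊗mix^{⊗n} = g⊗mix^{⊗n} for some n, and then f = g. ∎

## 3. Positive results for additive categories

### 3.1 Proof of Theorem C(1)

In any closed category, a retraction i: U → U′, r: U′ → U with ri = 1 induces maps r_N = r⊗[i,I]: N_{U′} → N_U and r_E = [i,r]: E_{U′} → E_U. They satisfy

m_U∘r_N = r_E∘m_{U′},  r_E∘j_{U′} = j_U.  (1)

So replacing a hidden object U by U′, by precomposing with r_N, preserves reductions.

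Now let K be additive and satisfy (Z₁). Take a chain

f = v₀ ↞ w₁ ↠ v₁ ↞ … ↞ w_p ↠ v_p = f′.

Reading from left to right, give each hidden object a fresh name when it is introduced, and keep that name until it is eliminated. Let (U_i)_{i∈S} be all the named objects.

Suppose that T ⊆ S contains the names in a loop w of the chain. Define

w^T ∈ K(A⊗⨂_{i∈T} N_{U_i⊕I}, B)

by precomposing with r_N: N_{U_i⊕I} → N_{U_i} if i occurs in w, and with r_N: N_{U_i⊕I} → N_I ≅ I otherwise. Write →ᵢ for a reduction that eliminates i. Then:

- if w →ᵢ v, then w^T →ᵢ v^{T∖{i}}, by (1);
- if i ∈ T does not occur in w, then w^T →ᵢ w^{T∖{i}}, by (1) with U = I;
- reductions →ᵢ with the same hidden objects can be added and subtracted, by adding and subtracting their witnesses.

Consider the single loop

s = w₁^S − v₁^S + w₂^S − … − v_{p−1}^S + w_p^S.

The names eliminated in w₁ ↠ v₁ occur in no later term. Eliminating them in the same order reduces s to

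v₁^T − v₁^T + w₂^T − … + w_p^T = w₂^T − … + w_p^T,

where T is the set of remaining names. Continuing in this way gives s ↠ f′. The same argument from the right gives s ↠ f. By (Z₁), f = f′. Thus every (Z_p) holds, and Theorem A applies. ∎

### 3.2 Proof of Theorem C(2)

First let K be any SMC. A **feedback** from A to B is a pair (U,f) with f: A⊗U → B⊗U, taken up to isomorphism of U (compare [KSW]). A morphism h is identified with (I,h). There are two moves.

- For x: A⊗U → B⊗V and g: V → U, the feedback (U,(1⊗g)x) **slides** to (V,x(1⊗g)).
- Maps φ: A⊗V → U⊗X and ψ: X⊗U → B⊗V define a **comb**. This is the feedback with hidden object V⊗U and morphism

  (1⊗ψ)(φ⊗1): A⊗V⊗U → U⊗B⊗V ≅ B⊗V⊗U.

  Its **contraction** is (V, ψσ_{U,X}φ).

Write a ⇝ b if a slides to a comb whose contraction is b. Every feedback is a comb with U = I and is its own contraction. So ⇝ is reflexive and contains both moves.

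For a strong symmetric monoidal functor F into a traced category, put t(U,f) = Tr^{FU}(Ff). By the trace axioms, t is invariant under both moves.

**Lemma 1.** K is embeddable if and only if the equivalence relation generated by ⇝ identifies no two distinct morphisms.

*Proof.* Necessity follows from the invariance of t.

Conversely, feedbacks form an SMC in which composition and tensor multiply the hidden objects. Define Tr^W(U,f) = (W⊗U,f). These three operations preserve slides. They also preserve contractions: a composed or tensored feedback is absorbed into φ or ψ, and any new hidden factor is absorbed into V. So the operations descend to equivalence classes.

Naturality, strength and vanishing already hold for feedbacks. Dinaturality is a slide, and yanking is a contraction. The quotient is therefore traced, and by hypothesis K maps into it faithfully. ∎

Now let K be additive. Feedbacks from A to B have block-diagonal sums (U,f)⊕(V,g) = (U⊕V, f⊕g) and negatives −(U,f) = (U,−f). The cancellation law is:

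> **(C)** For morphisms h, h′ and feedbacks a, b from A to B, if h⊕a ⇝ b and h′⊕a ⇝ b, then h = h′.

The relation ⇝ asserts the existence of a fixed finite list of objects and morphisms satisfying equations. Thus (C) is one universally quantified implication between equations.

We need two observations.

*Padding.* The feedbacks a and a⊕(Z,0) slide to each other. Also, if a slides to b, then it slides to b⊕(Z,0). Both claims follow by inserting the biproduct inclusion and projection.

*Sums.* If a_i ⇝ b_i for finitely many i, then ⊕a_i ⇝ ⊕b_i. To see this, let a_i slide to the comb c_i given by φ_i and ψ_i. Take U = ⊕U_i, V = ⊕V_i and X = ⊕X_i, and assemble the φ_i and ψ_i with all other components zero. The resulting comb is ⊕c_i padded by zero, and its contraction is ⊕b_i. Slides can be summed, so ⊕a_i slides to this comb.

**Sufficiency of (C).** Since ⇝ is reflexive, equivalent morphisms h, h′ are joined by feedbacks h = a₀, a₁, …, aₙ = h′ with a_{i−1} ⇝ b_i and a_i ⇝ b_i. Put a = a₁⊕…⊕a_{n−1} and b = b₁⊕…⊕bₙ. Then h⊕a ⇝ b and a⊕h′ ⇝ b, so h = h′. Now apply Lemma 1.

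**Necessity of (C).** Let F be any strong symmetric monoidal functor into a compact closed category. The object I^{⊕n} has a dual in K, and the partial trace over it is the sum of the diagonal entries. Since F preserves duals and U^{⊕n} ≅ U⊗I^{⊕n},

t((U,f₁)⊕…⊕(U,fₙ)) = t(U, f₁+…+fₙ).

Pad h, a and −a to a common hidden object and apply this identity. It gives t(h⊕a⊕(−a)) = Fh. Hence the hypotheses of (C) imply

Fh = t(b⊕(−a)) = Fh′.  (2)

If F is faithful, then h = h′. ∎

**Corollary 2.** Suppose an additive SMC has an object U ≅ U⊕I. Then every strong symmetric monoidal functor from it into a traced category identifies all parallel morphisms.

*Proof.* By [JSV] we may take the target to be compact closed. For a morphism h, put a = (U, h⊗1_U). Then h⊕a = a and 0⊕a ⇝ a. By (2), Fh = F0. ∎

This applies to vector spaces, Hilbert spaces, and Ehrhard's finiteness spaces over a field. It strengthens [AH, Theorem 18] from the absence of a trace to the collapse of every such functor, additive or not.

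## 4. Acyclicity types

The counterexamples use the partition orthogonality of Danos and Regnier [DR], in the style of Hyland and Schalk [HS].

A **frame** is a finite list of points, each with a sign ± and a colour in ℕ. Write X\* for X with its signs reversed, and X+Y for concatenation. Partitions of frames ignore signs and colours.

To **glue** two partitions along common points, form the multigraph whose vertices are their blocks, with one edge for each common point. For partitions x, y of the same points, write x ⊥ y if their gluing is a forest. Two parallel edges count as a cycle.

A **type** A is a frame |A| with a set 𝒜 = 𝒜^{⊥⊥} of partitions, called its *tests*. The tests include the discrete partition and are closed under splitting blocks. Let I be the empty type, and define

- A^⊥ = (|A|\*, 𝒜^⊥),
- A⊗B = (|A|+|B|, {a+b : a∈𝒜, b∈ℬ}^{⊥⊥}),
- [A,B] = (A⊗B^⊥)^⊥.

A partition x of |A|\*+|B| is **admissible** from A to B if x ⊥ a+b for all a∈𝒜 and b∈ℬ^⊥. To compose partitions, glue them and partition the outer points by connected components.

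**Lemma 3.**

(a) A partition is orthogonal to all tests of A₁⊗…⊗Aₙ, in any bracketing, if and only if it is orthogonal to all sums a₁+…+aₙ of tests.

(b) Identity matchings are admissible, as are sums and composites of admissible partitions.

(c) Gluing a composable sequence of admissible partitions gives a forest.

*Proof.* For partitions x of X+Y and a of X, let x·a be the partition of Y induced by their gluing. Contracting trees shows that

x ⊥ a+b ⇔ the gluing of x and a is a forest, and x·a ⊥ b.  (3)

For fixed x and a, the set of such b is therefore empty or of the form {z}^⊥. If it contains a nonempty set, it contains that set's double orthogonal. Applying this to each factor proves (a).

By (3), x is admissible exactly when, for every a∈𝒜, its gluing with a is a forest and x·a∈ℬ. This gives (b), using (a) for sums. For (c), start with the discrete test and apply the partitions successively. ∎

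A **wiring** on a frame is a perfect matching whose wires run from negative to positive points of the same colour.

The frames of N_W and E_W contain two copies of each point of W, which we call **mates**. If U has one point, then the only test of N_U is discrete, while both partitions are tests of E_U.

## 5. Proof of Theorem B

### 5.1 A category from a trace ideal

Let M be a monoid and J a proper two-sided ideal. Let τ: J → {±1} satisfy

τ(ab) = τ(ba) for a∈J, b∈M.  (4)

This is a monoid version of a trace ideal [ABP]. We combine it with labelled wirings as in [KL].

For a wiring x labelled in M, let x° be the partition whose nontrivial blocks are the wires labelled outside J. Define K(M,J,τ) as follows.

- Objects are types.
- A morphism A → B is a pair (x,s). Here s = ±1, and x is a labelled wiring on |A|\*+|B| with x° admissible.
- Tensor juxtaposes wirings and multiplies signs.
- Composition glues wirings and multiplies labels along directed paths. The new sign is the product of the old signs and one factor for each closed cycle, namely τ of the product of its labels.

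By Lemma 3(c), every cycle in the gluing of any composable sequence has a label in J. Its factor is therefore defined, and by (4) it does not depend on the starting point. In particular, both bracketings of a triple composite give the same result.

A path whose product lies outside J has all its labels outside J. So the partition of a composite refines the composite of the partitions, and is admissible.

By Lemma 3(a,b), the evident wirings labelled 1 give a symmetric monoidal structure. Reading the same wiring on a regrouped frame gives a full and faithful duality A ↦ A^⊥ and a bijection

Hom(A⊗B, C^⊥) ≅ Hom(A, (B⊗C)^⊥).

The bijection is natural, because both sides of each naturality equation glue the same wires. Since I^⊥ = I, the category is isomix.

The Mix maps, including m_W up to reordering, are identity wirings. They are therefore monic and epic. The map j_W joins mates. If M is finite, all hom-sets are finite.

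### 5.2 Its chain conditions

Join uv to vu for all u,v∈M, and let d be the distance in the resulting graph on M. This is the monoid form of Williams's strong shift equivalence.

**Proposition 4.** K(M,J,τ) satisfies (Z_p) if and only if

τ(a) = τ(b) whenever a,b∈J and d(a,b) ≤ p.  (L_p)

If some (L_p) fails, the category is not embeddable.

*Proof.* **Assume (L_p).** *Close* a loop w by joining all mates in its hidden frames. This produces a labelled wiring on the outer points and a finite set of cycles. For a cycle γ, let R(γ) be the set of products of its labels, starting at any of its wires. Any two members of R(γ) are at distance at most 1.

Consider a reduction w → v that eliminates V, with witness g. The morphism g has the wiring and sign of w, and v is obtained from it by joining the mates of V. Consequently:

1. The closures have the same labelled outer wiring.
2. Each cycle of w either *survives* as a cycle of v or *dies*, and all cycles of v arise as survivors. A survivor has some consecutive labels multiplied together, so its set R can only shrink.
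3. Each dying cycle γ multiplies the sign by τ(a) for some a∈R(γ)∩J.

These statements therefore hold for w ↠ v as well.

Now take a chain as in (Z_p). By statement 1, f and f′ have the same labelled wiring. Link a cycle of w_r to a cycle of w_{r+1} when they survive as the same cycle of v_r. This divides the cycles of the w_r into threads, each with at most p members.

The first member of a thread dies towards the left and contributes some τ(a). The last member dies towards the right and contributes some τ(b). By statement 2, consecutive members have intersecting sets R. Hence d(a,b) ≤ p, and τ(a) = τ(b).

By statement 3, the ratio of the signs of f′ and f is the product of τ(b)/τ(a) over all threads. This ratio is 1, so f = f′.

**Conversely,** let U be a positive one-point type. For a∈M, let ⟨a⟩ be the loop N_U → I consisting of one wire labelled a. If a∈J, that wire is also a morphism E_U → I, so ⟨a⟩ reduces to the scalar τ(a).

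For u,v∈M, consider the loop N_U⊗N_U → I with two wires running between the two factors, labelled u and v. It stays admissible when either one factor is replaced by E_U, since joining just one pair of mates creates no cycle. So it reduces to both ⟨uv⟩ and ⟨vu⟩.

A path of length at most p between a,b∈J thus gives a chain as in (Z_p) between the scalars τ(a) and τ(b). Hence (Z_p) implies (L_p).

**Finally,** let F be a strong symmetric monoidal functor into a traced category. Regard a∈M as an endomorphism of U and put t(a) = Tr^{FU}(Fa). Then t(uv) = t(vu).

For a∈J, a single wire labelled a is a morphism â: I → U⊗U^⊥, and

a = (1_U⊗ev)(â⊗1_U).

This is a comb with contraction τ(a), so t(a) = F(τ(a)). If some (L_p) fails, F therefore identifies the scalars +1 and −1. ∎

### 5.3 The examples

Put n = p+1. Let M_p have the distinct elements

1, 0, u₁,…,uₙ, v₁,…,vₙ, a₀,…,aₙ.

Here 1 is the identity, and

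u_i v_i = a_{i−1},  v_i u_i = a_i.

All other products of non-identity elements are 0. Multiplication is associative, because every product of three non-identity elements is 0.

Let J = {0, a₀, aₙ}, with τ(aₙ) = −1 and τ(0) = τ(a₀) = 1. Multiplying an element of J by a non-identity element gives 0 on either side. So J is an ideal and (4) holds.

The only edges between distinct elements form the path a₀, a₁, …, aₙ. Thus (L_p) holds and (L_{p+1}) fails. By Proposition 4, K_p = K(M_p,J,τ) has all the properties stated in Theorem B.

Already K₁, built from a nine-element monoid, refutes [S1, Theorem 6] and the implication (iii) ⇒ (i) of the final theorem of [S2]. The gap in [S2] is the verification of Vanishing. That axiom requires certain traces to be defined, whereas the zig-zag condition only compares values that are already defined.

### 5.4 Adding additives and exponentials

We use the completion method of [LMM]. Let Q have countable families of objects of K_p as objects. Its morphisms are matrices whose entries are subsets of the appropriate hom-sets, composed using unions. Tensor and duality are componentwise. Then Q is isomix and has countable biproducts. The same holds for its idempotent completion, which we call K_p⁺.

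In K_p⁺, the union of all permutations of A^{⊗n} is an idempotent. Its splitting SⁿA is the equalizer of those permutations, and this equalizer is preserved by tensoring. A closed category with countable biproducts and such equalizers has cofree commutative comonoids !A = ⊕ₙSⁿA [MTT, LMMP]. So K_p⁺ is a ∗-autonomous Lafont category with products, hence a model of full classical linear logic. It contains K_p, so it is not embeddable.

It remains to check (Z_p). Fix a source index a and a target index b. For a loop w in Q, define a set Δ(w) of loops in K_p as follows. Choose an index l in each hidden family V, select the diagonal component N_{V_l} of N_V, and take any element of the resulting matrix entry from a to b.

The matrix m_V is diagonal, with entry {m_{V_l}} at the component (l,l). The map j_V has entry {j_{V_l}} at (l,l) and is empty elsewhere. So if w → v, then every member of Δ(w) reduces to a member of Δ(v), and every member of Δ(v) arises in this way.

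A chain from f to f′ as in (Z_p) therefore joins each element of the entry f_{ab} to an element of f′_{ab}, by a chain of the same shape in K_p. Hence f_{ab} ⊆ f′_{ab}, and by symmetry f = f′. So Q satisfies (Z_p).

Every object of K_p⁺ is a retract of an object of Q. Using (1) for the hidden objects, and composing with retraction data at the source and target, we transfer any chain in K_p⁺ to one of the same shape in Q. Distinct endpoints stay distinct. Thus K_p⁺ satisfies (Z_p). ∎

## 6. Proof of Theorem C(3)

A **formula type** is a type built from I and one-point types using ⊗ and duality.

**Lemma 5.** Let W be a formula type and Y a set of its points. There are tests π of W and π′ of W^⊥ such that, in their gluing, the edges in Y form a connected or empty subgraph. In particular, these edges meet at most |Y|+1 vertices.

*Proof.* The claim is clear for I and for one-point types, and it is invariant under duality.

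For W₁⊗W₂, choose π_i and π_i′ for Y_i = Y∩|W_i|. Put π = π₁+π₂. Obtain π′ from π₁′+π₂′ by merging a block that meets Y₁ with a block that meets Y₂, if both sets are nonempty.

Identifying a vertex of one forest with a vertex of a disjoint forest gives a forest. So π′ is orthogonal to all sums of tests of W₁ and W₂, and is a test of (W₁⊗W₂)^⊥. The merge connects the edges in Y. ∎

### The category Gₙ

Fix n ≥ 2. Consider this path of **states**:

α — {1} — {1,2} — … — {1,…,n} — {2,…,n} — … — {n} — β.

The endpoints α and β are distinct states, both with an empty set of colours. An **exit** of a state is a colour whose removal leads to a neighbouring state. The middle state has exits 1 and n, the endpoints have none, and every other state has one.

A **diagram** on a frame is either a wiring, or one *box* together with a wiring of the remaining points. The box has a state T, and its *ports* are one positive and one negative point of each colour in T.

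The partition of a diagram has the wires as blocks. The ports form one further block, except that the positive port of one chosen exit is split off as a singleton. The diagram is admissible if its partition is admissible for some choice of exit. No choice is needed when there are no ports.

The objects of Gₙ are the formula types. Morphisms A → B are the admissible diagrams on |A|\*+|B|, together with an absorbing symbol ∗. A composite or tensor involving two boxes is ∗. Otherwise tensor is juxtaposition and composition is gluing, with the following rule: if the two ports of an exit become joined, delete them and move the box to the corresponding neighbouring state.

To check that this is well defined, glue any composable sequence with at most one box, and fix an exit that witnesses admissibility. By Lemma 3(c), no closed wire appears, and only the two ports of that exit can become joined. So the rule applies at most once, and the result is independent of bracketing.

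The result is also admissible. If the rule is not used, keep the same exit. If it is used, all remaining ports lay in one block, so any new exit will do. In both cases the new partition refines the composite partition.

Exactly as in §5.1, Gₙ is an isomix category with finite hom-sets.

### Gₙ fails (Z₁)

Let U_i be a one-point type of colour i. For each state T, let b_T be the loop ⨂_{i∈T}N_{U_i} → I consisting of a box in state T.

If i is an exit, this diagram stays admissible when N_{U_i} is replaced by E_{U_i}, because the additional test only attaches the split-off singleton to the main block. So b_T reduces to the loop of the corresponding neighbouring state. Hence b_{{1,…,n}} reduces to both of the distinct scalars b_α and b_β.

### Gₙ satisfies (H_{n−2})

Suppose a chain joins distinct morphisms f and f′. Close each loop by joining mates. Reductions preserve being ∗ and having a box. They also preserve which outer points of the closure are joined to each other, and which are joined to the box.

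A nonempty set of colours determines at most one state. So these data determine a morphism, except when it has a box in state α or β. We may therefore assume that f has state α and f′ has state β. No outer point is joined to the box anywhere in the chain.

Consecutive loops have equal or neighbouring states. Thus some loop in the chain has state {1,…,n}. Let W₁,…,W_k be its hidden objects. We show that k ≥ n−1.

Choose an admissible partition x for this loop. For each of the n−1 colours other than the chosen exit, the closure has a strand from the main block back to itself. The strand alternates between pairs of mates and wires, beginning and ending with a pair of mates.

Let Y_r ⊆ |W_r| index the pairs of mates used by these strands, and let y = Σ|Y_r|. The strands contain y−(n−1) wires.

Test x against the partition that is discrete on the outer points and equals π_r+π_r′ on N_{W_r}, with π_r and π_r′ given by Lemma 5. The gluing is a forest. The 2y points on the strands are edges of this forest. Counting the main block, the wires and the test blocks, these edges meet at most

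1 + (y−n+1) + (y+k)

vertices. A nonempty forest has fewer edges than vertices, so 2y ≤ 2y−n+1+k. This gives k ≥ n−1 and proves (H_{n−2}).

### Linearization

Let 𝔽Gₙ have finite families of objects of Gₙ as objects. Its morphisms are matrices of formal 𝔽-linear combinations of morphisms of Gₙ. It is additive and isomix, with finite-dimensional hom-spaces. It contains Gₙ as a closed subcategory, so it fails (Z₁).

Consider the loops of Gₙ with at most n−2 hidden objects, modulo chains within that bound. As in §5.4, fix outer indices. Send a loop of 𝔽Gₙ within the bound to the sum of its diagonal entries, in the free vector space on these classes. The matrix descriptions of m_V and j_V show that reductions preserve this sum.

Distinct morphisms of Gₙ lie in distinct classes, so the sum determines the corresponding entry of any morphism of 𝔽Gₙ. Hence 𝔽Gₙ satisfies (H_{n−2}). Taking n = k+2 proves Theorem C(3). ∎

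## 7. Proof of Theorem D

Use the first-order language with sorts for objects and morphisms and symbols for the categorical structure. For each finite shape of chain, "every chain of this shape between morphisms has equal endpoints" is a first-order sentence. Let Σ be the set of these sentences. Every finite subset of Σ follows from a single (Z_p), and also from a single (H_k).

Let 𝒯 be the first-order theory of isomix categories. Suppose that one of the embedding properties is defined, within its class of categories, by a sentence θ. By Theorem A, every model of 𝒯∪Σ is compactifiable, and so embeds in all the senses considered. Thus 𝒯∪Σ entails θ.

By compactness, 𝒯 and finitely many members of Σ entail θ. So θ holds in K_p for large p. But K_p embeds in none of these senses, a contradiction.

For models of full linear logic, let 𝒯 be the theory of isomix Lafont categories with finite products, and use K_p⁺. For additive closed, ∗-autonomous or Mix-categories, let 𝒯 be the theory of additive isomix categories, and use 𝔽G_{k+2} for large k. The remaining entry of the table is Theorem C(2). ∎
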